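\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Pic}{\mathrm{Pic}}
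\newcommand{\flf}{\mathrm{flf}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Spec}{\mathrm{Spec}}
\DeclareMathOperator*{\colim}{colim}

\title{Cancellation for finite flat transfers without $\A^1$-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the cancellation theorem for Nisnevich sheaves of spectra with finite flat transfers over an arbitrary field, with $\A^1$-invariance replaced by the weaker, and necessary, condition of $\P^1$-homotopy invariance.
The same holds over Artinian rings, and over any noetherian base of finite dimension for sheaves supported on closed points.
\end{abstract}

\section{Introduction}
\subsection{Main results}
Let $S$ be a noetherian scheme of finite dimension, and let $\Cor^\flf(S)$ be the $(2,1)$-category of smooth $S$-schemes and finite flat correspondences.
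When $S$ is the spectrum of a perfect field, Bachmann \cite[Theorem 4.1]{Bac} proved that grouplike motivic spaces with finite flat transfers embed fully faithfully into their $\P^1$-stabilization.
We prove a cancellation theorem for sheaves of spectra which implies his, and which assumes neither $\A^1$-invariance nor perfectness.

Write $\cD(S)$ for the category of Nisnevich sheaves of spectra with finite flat transfers, $T \in \cD(S)$ for the pointed projective line, and
\[ \Sigma^\infty: \cD(S) \leftrightarrows \cD(S)[T^{-1}] =: \MS^\flf(S): \Omega^\infty \]
for the stabilization adjunction.
We call $F \in \cD(S)$ \emph{$\P^1$-homotopy invariant} if the restrictions
\[ 0^*, \infty^*: \pi_* F(X \times \P^1) \to \pi_* F(X) \]
agree for every smooth $X$.
We shall see that these objects form a reflective subcategory $\cE(S)$; let $L$ be the reflection.
Our main result (Theorem \ref{thm:main}) says that if $S$ is the spectrum of any field, or of any Artinian ring, then
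\[ \cE(S) \to \MS^\flf(S) \]
is fully faithful, and moreover
\[ \Omega^\infty\Sigma^\infty F \simeq LF \quad\text{for all } F \in \cD(S). \]
Thus $F \to \Omega^\infty\Sigma^\infty F$ is an equivalence \emph{if and only if} $F$ is $\P^1$-homotopy invariant, so this hypothesis cannot be weakened.
For general $S$ the same formula holds whenever $F$ is supported on closed points of $S$.
The theorem applies, for instance, to $R\Gamma(-,\cO)$ over a field, to $K$-theory over $\Z/p^2$, and to $X \mapsto \lim_n K(X \otimes \Z/p^n)$ over $\Z$.
None of these is $\A^1$-invariant.

We deduce that $\cE(S) \to \MS^\flf(S)$ is conservative for every $S$ (Corollary \ref{cor:conservative}), and we recover Bachmann's theorem (Corollary \ref{cor:A1}).
We do not prove cancellation for sheaves with support of positive dimension.
In particular, we leave open the case of arbitrary sheaves over a discrete valuation ring.

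\subsection{Proof overview}
Voevodsky's cancellation theorem \cite{Voe} and its analogs for framed \cite{AGP} and finite flat \cite{Bac} correspondences are proved in two steps.
One cancels at the level of presheaves by intersecting correspondences with suitable divisors, and one passes to sheaves by strict $\A^1$-invariance.
Perfectness enters in the second step; for imperfect fields see \cite{Dru} and, with the characteristic inverted, \cite{Gar}.
Scholze \cite[Theorem 7.1]{Sch} treats homotopy invariant arc-sheaves over any base.
Without $\A^1$-invariance, the closest results we can cite are the theorem of Merici and Saito \cite{MS} on abelian reciprocity sheaves over a perfect field, and a partial result for logarithmic motives which assumes resolution of singularities \cite[Theorem 4.16]{Opd}.

We use neither strict $\A^1$-invariance nor resolution.
We keep Voevodsky's idea of intersecting with divisors, but apply it directly to Nisnevich cohomology classes of $B \times \P^1$ with coefficients in correspondences to $\P^1 \times Y$.
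This is possible when the class is supported on a family of curves in $\P^1 \times \P^1$ parametrized by $B$.
For such a class, one explicit pencil of divisors shows that it is a suspension (Proposition \ref{prop:admissible}).

A general class has no such support, and the main point is to move it.
Any morphism out of $T$ in $\cE(S)$ is represented by a class with parameter space $B = (\P^1)^n$, taken relative to the toric boundary.
We translate $B$ by a one-parameter subgroup $t \mapsto t^a$, where $t$ is the coordinate on the copy of $\P^1$ being cancelled.
For suitable $a$, the locus where the support fails to be a curve is then cut out by monomials, and toric blowups remove it (Proposition \ref{prop:moving}).
The combination of toric blowups and translations comes from Bloch's moving lemma \cite{Blo}.
Letting the motion depend on a point of the other factor is as in Suslin's equidimensionality theorem \cite{Sus}.

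For this to work, $\cE(S)$ must satisfy blowup excision.
Here we follow Annala, Hoyois and Iwasa \cite{AHI}, who introduced the use of $\P^1$-homotopies and weighted homotopies in the $\P^1$-stable setting.
Combined with the degenerations of finite algebras from \cite[\S\S2--3]{HJNTY}, their methods work before $T$ is inverted.

\subsection{Organization}
In \S\ref{sec:formalism} we construct $\cE(S)$ and establish its basic properties.
In \S\ref{sec:cancel} we prove cancellation for global sections over a local base.
The main theorem and its consequences are derived in \S\ref{sec:applications}.
Appendix \ref{app:toric} contains the moving lemma, which is independent of the rest.

\subsection{Notation}
We write $\Sm_S$ for the separated smooth $S$-schemes of finite type, and $\Cor(X,Y)$ for the symmetric monoidal groupoid of spans $X \leftarrow Z \to Y$ with $Z$ finite locally free over $X$.
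Its group completion $\Cor(X,Y)^\gp$ is viewed as a spectrum.
Presheaves are extended to essentially smooth schemes by continuity, and their \emph{stalks} are their values on the henselizations $\cO^h_{X,x}$, for $X \in \Sm_S$.
Mapping spectra are denoted by $\map$, and tensor powers by $T^n$.
A coordinate $x$ on $\P^1$ is written $x = x_1/x_0$.

\section{The motivic formalism} \label{sec:formalism}
\subsection{Generalities}
Let $\cP(S)$ be the category of presheaves of spectra on $\Cor^\flf(S)$ which preserve finite products, and let $\cD = \cD(S) \subset \cP(S)$ consist of the Nisnevich sheaves.
Finite flat correspondences are compatible with the Nisnevich topology, so forgetting transfers commutes with sheafification \cite[Lemmas 3.1 and 2.4]{Bac}.
Equivalences in $\cD$ are detected on stalks, and colimits are computed sectionwise.
The category $\cD$ is stable and presentably symmetric monoidal.
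There is a symmetric monoidal, cocontinuous functor $h$ from Nisnevich sheaves of spaces on $\Sm_S$ to $\cD$, with $\map(h(X),F) \simeq F(X)$.
For $Y \in \Sm_S$, the object $h(Y)$ is the sheafification of $\Cor(-,Y)^\gp$, and these objects are compact generators.

Let $c: h(\P^1) \to T$ be the cofiber of $\infty: \1 \to h(\P^1)$, and let $\Omega_T$ be right adjoint to $T \otimes -$.
Put $e = c \circ 0$.
Under the splitting $h(\P^1) \simeq \1 \oplus T$, the difference of the points $0$ and $\infty$ is $(0,e)$.
Define $I$ and $T^\infty$ by the fiber sequence and the colimit
\[ I \xrightarrow{\epsilon} \1 \xrightarrow{e} T, \qquad T^\infty = \colim(\1 \xrightarrow{e} T \xrightarrow{T \otimes e} T^2 \to \cdots). \]
Call an object \emph{acyclic} if it lies in the localizing subcategory generated by the $T^\infty \otimes h(X)$, $X \in \Sm_S$.
This subcategory is a tensor ideal.
We define $\cE = \cE(S)$ as its right orthogonal; Corollary \ref{cor:local} will show that this agrees with the introduction.
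The reflection $L: \cD \to \cE$ is symmetric monoidal, and $\Omega_T$ preserves $\cE$.
Tensor products are formed in $\cD$.
We say that a map exists, or an identity holds, \emph{in $\cE$} if it does so after applying $L$, and we put $[A,F] = \pi_0\map(A,LF)$.

\begin{lemma} \label{lem:fractions}
Let $A, F \in \cD$ with $A$ compact, and let $\beta \in [A,F]$.
For some $n$, the map $\epsilon^{n} \otimes \beta \in [I^n \otimes A, F]$ is induced by a map $I^n \otimes A \to F$ in $\cD$.
\end{lemma}
\begin{proof}
The cofiber of $F \to LF$ is acyclic.
It therefore suffices to show that $\colim_n \map(I^n \otimes A, K) = 0$ for all acyclic $K$ and compact $A$.
The objects $K$ with this property form a localizing subcategory, so we may take $K = T^\infty \otimes h(X)$.
A map to $K$ from a compact object $A'$ factors through some $a: A' \to T^m \otimes h(X)$.
The induced map $I \otimes A' \to T^{m+1} \otimes h(X)$ is $(e \circ \epsilon) \otimes a = 0$.
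\end{proof}

\subsection{$\P^1$-homotopies}
A \emph{$\P^1$-homotopy} is a map $\P^1 \times \mathcal X \to \mathcal X'$; it joins its restrictions to $0$ and $\infty$.

\begin{lemma} \label{lem:retract}
Let $\mathcal Y \subset \mathcal X$ be a monomorphism of sheaves of spaces.
Suppose that $\id_{\mathcal X}$ is joined to a map into $\mathcal Y$ by a chain of $\P^1$-homotopies preserving $\mathcal Y$.
Then $h(\mathcal Y) \to h(\mathcal X)$ is an equivalence in $\cE$.
\end{lemma}
\begin{proof}
Let $K$ be the cofiber.
Each homotopy induces a map $h(\P^1) \otimes K \to K$, so $\id_K = m \circ (e \otimes K)$ for some $m: T \otimes K \to K$.
The iterates of $m$ define a retraction of $K \to T^\infty \otimes K$.
Hence $K$ is acyclic.
\end{proof}

Let $\Pic$ be the stack of line bundles $\lambda$, and $\Theta_j = [\A^j/\Gm]$ the stack of line bundles with $j$ sections.
We view $\P^\infty$ as the sheaf of pairs $(\lambda,p)$, where $p \in \Gamma(\lambda)[u]$ is a polynomial which is nonzero in every fiber.
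The following is an effective version of \cite[Theorem 1.5(iii),(v)]{AHI}.

\begin{lemma} \label{lem:stacks}
The maps $h(\Theta_j) \to h(\Pic)$ and $h(\P^\infty) \to h(\Pic)$ are equivalences in $\cE$.
\end{lemma}
\begin{proof}
For the first, apply Lemma \ref{lem:retract} to the zero section and the homotopy $(\lambda,v) \mapsto (\lambda(1), x_0v)$.

The map $\P^\infty \to \Pic$ is an epimorphism of sheaves.
The $n$-th term $M_n$ of its \v{C}ech nerve classifies tuples $(\lambda;p_0,\dots,p_n)$ of fiberwise nonzero polynomials.
It suffices to show that each diagonal $M_0 \subset M_n$ becomes an equivalence in $\cE$.
For this, apply Lemma \ref{lem:retract} to the two homotopies which replace $\lambda$ by $\lambda(1)$ and $p_i$ by
\[ x_0\,p_i(u) + x_1\,u\,p_i(u^2) \quad\text{and}\quad x_0\,u\,p_i(u^2) + x_1\,p_0(u^2). \]
These polynomials are fiberwise nonzero, because in each the two summands have different degrees.
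\end{proof}

A \emph{degeneration} of finite $D$-schemes is a finite morphism to $D \times \Theta_1$.
It joins its fibers over the points $(\cO,1)$ and $(\cO,0)$ of $\Theta_1$.
By Lemma \ref{lem:stacks} these points agree in $\cE$.
So two finite flat correspondences joined by a flat degeneration agree in $\cE$.
For a coherent $\cO_D$-module $\mathcal M$, write $D[\mathcal M]$ for the trivial square-zero thickening, viewed as a $D$-scheme.

\begin{lemma} \label{lem:degenerate}
\begin{enumerate}
\item[(1)] If $Z$ is a finite $D$-scheme, then $D \sqcup Z$ is joined to $D[\cO_Z]$ by a degeneration whose underlying module is locally $\cO_D \oplus \cO_Z$.
\item[(2)] Let $D = D' + D''$ be a sum of effective Cartier divisors, and put $\cJ = \cO_{D''}(-D')$.
Then $D \sqcup D \sqcup D''$ and $D \sqcup D' \sqcup D''[\cJ]$ are joined by a chain of degenerations whose underlying modules are locally iterated extensions of $\cO_{D'}$ and $\cO_{D''}$.
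\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\lambda,\sigma)$ be the universal pair on $\Theta_1$.

(1) Make $\cO_Z \otimes \lambda^{-1}$ a nonunital algebra, using the product of $\cO_Z$ and $\sigma: \lambda^{-2} \to \lambda^{-1}$.
Its unitalization over $\cO_D$ is the required family.

(2) By (1), the two schemes are joined to $D[\cO_D \oplus \cO_{D''}]$ and $D[\cO_{D'} \oplus \cJ \oplus \cO_{D''}]$, respectively.
To join these, push out the extension $0 \to \cJ \to \cO_D \to \cO_{D'} \to 0$ along $\sigma: \cJ \to \cJ \otimes \lambda$.
\end{proof}

\begin{proposition} \label{prop:orientation}
There is a map $c_1: h(\Pic) \to T$ in $\cE$ with $c_1(\cO_{\P^1}(1)) = c$.
Moreover $c_1(\cO) = 0$ and $e = 0$ in $\cE$.
In particular $\epsilon$ has a section in $\cE$.
\end{proposition}
\begin{proof}
View $\P^n \subset \P^\infty$ as the space of binary forms of degree $n$.
The zero scheme $Z_n \subset \P^n \times \P^1$ of the universal form is a finite flat correspondence from $\P^n$ to $\P^1$.
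The restriction of $Z_{n+1}$ to $\P^n$ is $D = D' + D''$, with $D' = Z_n$ and $D'' = \P^n \times \infty$.
The degenerations of Lemma \ref{lem:degenerate}(2) are flat over $\P^n \times \Theta_1$, so in $\cE$ we have
\[ [D] = [D'] + [D''[\cJ]] - [D'']. \]
The last two terms factor through $\infty$.
The maps $c \circ [Z_n]$ are thus compatible, and extend to $h(\Pic) \simeq h(\P^\infty)$.
As $Z_1$ is the graph of an isomorphism, $c_1(\cO(1)) = c$.
Restricting this identity to $\infty$ and to $0$ gives $0 = c_1(\cO) = e$.
\end{proof}

\begin{corollary} \label{cor:local}
An object of $\cD$ lies in $\cE$ if and only if it is $\P^1$-homotopy invariant.
The subcategory $\cE$ is closed under colimits, and is compactly generated by the $Lh(X)$.
\end{corollary}
\begin{proof}
Objects of $\cE$ are invariant since $e = 0$ in $\cE$.
If $F$ is invariant, the transition maps of the tower $\map(T^n \otimes h(X),F)$ vanish on homotopy groups, so its limit $\map(T^\infty \otimes h(X),F)$ is zero.
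Invariance is preserved by direct sums, which gives the remaining claims.
\end{proof}

\begin{lemma} \label{lem:basechange}
Let $S'$ be an open subscheme of $S$, or the spectrum of a local ring of a smooth $S$-scheme.
The symmetric monoidal base change functor $\cD(S) \to \cD(S')$ is given by $F_{S'}(X) = F(X)$.
It commutes with colimits, $\Omega_T$ and $L$.
\end{lemma}
\begin{proof}
The formula holds for representable presheaves by spreading out, hence for all presheaves, and it takes sheaves to sheaves.
It shows that base change commutes with $\Omega_T$ and preserves $\P^1$-homotopy invariance.
Base change also preserves the generating acyclic objects.
\end{proof}

The next statement is a variant, without blowup excision, of a special case of \cite[Theorem 1.4]{AHI}.

\begin{proposition} \label{prop:necessary}
The functor $L$ induces an equivalence $\MS^\flf(S) \simeq \cE[T^{-1}]$.
\end{proposition}
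\begin{proof}
By the universal properties it suffices to show that $T^\infty$ vanishes in $\cD[T^{-1}]$, so it suffices that $e$ does.
Identify $T$ with the fiber of $h(\P^1) \to \1$, so that $e = [0] - [\infty]$ and all endomorphisms of $\P^1$ act on $T$.
These actions commute once $T$ is invertible.
Take $f(x) = x(x-1)$ and $g(x) = x/(x+1)$.
Then $fe = e$ and $fge = [f(0)] - [f(1)] = 0$.
Hence $ge = gfe = 0$, and $g$ is invertible.
\end{proof}

\subsection{Blowups}
Classes $h(X) \to T^i$ in $\cE$ are multiplied using the diagonal of $X$.
If $X = U \cup U'$ is an open cover, the product of a class vanishing on $U$ and a class vanishing on $U'$ is zero, since it factors through $h(X)/h(U \cup U')$.

\begin{proposition} \label{prop:pbf}
Let $\xi = c_1(\cO(1))$.
Then $(\xi^i)_i: h(\P^{n-1}) \to \bigoplus_{0 \le i<n} T^i$ is an equivalence in $\cE$.
\end{proposition}
\begin{proof}
We work in $\cE$.
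For a pointed object $A$ in sheaves over $\Pic$, put $|A| = h(A)/h(\Pic)$; this is a cocontinuous functor of $A$.
Smash products are taken over $\Pic$.
Let $\mathbf P \to \Pic$ be the projective completion of the universal line bundle, pointed at $\infty$, and let $\mathbf D \subset \mathbf P$ be the complement of the zero section.
The class $c_1(\cO_{\mathbf P}([0]))$ vanishes at $\infty$, so it factors through $|\mathbf P|$.
We obtain a natural map
\[ |A \wedge \mathbf P| \to |A| \otimes |\mathbf P| \to |A| \otimes T. \]
It is an equivalence when $A = X_+$ for a scheme $X$ with a trivial line bundle.
Such objects generate under colimits, so it is always an equivalence.

Now $\mathbf D$ is the total space of the dual line bundle, so $|\mathbf D^{\wedge j}| = 0$ for $j \ge 1$ by Lemma \ref{lem:stacks}.
Hence also $|\mathbf D^{\wedge j} \wedge \mathbf P^{\wedge (n-j)}| = 0$, and
\[ |(\mathbf P/\mathbf D)^{\wedge n}| \simeq |\mathbf P^{\wedge n}| \simeq h(\Pic) \otimes T^n. \]
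By Zariski excision the left side is $h(\Theta_n)/h(\P^{n-1})$.
Identifying $h(\Theta_n)$ with $h(\Pic)$ through the zero section, we get a cofiber sequence
\[ h(\P^{n-1}) \to h(\Pic) \xrightarrow{\kappa^n} h(\Pic) \otimes T^n, \]
where $\kappa = (\id \otimes c_1) \circ \Delta$.
The case $n=1$ shows that $(1,\kappa): h(\Pic) \to \1 \oplus (h(\Pic) \otimes T)$ is an equivalence.
By iteration, so is
\[ (1,c_1,\dots,c_1^{n-1},\kappa^n): h(\Pic) \to \bigoplus_{i<n} T^i \oplus (h(\Pic) \otimes T^n). \]
Passing to the fiber of $\kappa^n$ gives the claim.
\end{proof}

If $\partial X$ is a relative strict normal crossings divisor on $X \in \Sm_S$, we write $h(X,\partial X)$ for the total cofiber of the cube formed by the intersections of its components.
Dually, $F(X,\partial X)$ denotes the total fiber, for any presheaf $F$ on smooth $S$-schemes over $X$.

\begin{corollary} \label{cor:blowups}
\begin{enumerate}
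\item[(1)] For $F \in \cD$ we have $\Omega^\infty\Sigma^\infty F \simeq \colim_n \Omega_T^n L(T^n \otimes F)$.
\item[(2)] The functor $Lh$ sends the blowup square of a closed immersion in $\Sm_S$ to a pushout.
\item[(3)] Let $X'$ be the blowup of $X$ in the intersection of two components of $\partial X$, and let $\partial X'$ consist of the strict transforms and the exceptional divisor.
Then $h(X',\partial X') \to h(X,\partial X)$ is an equivalence in $\cE$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) In $\cE$, the map $\xi^n: h(\P^n) \to T^n$ is a split epimorphism, and is invariant under permutations of the factors.
So all permutations of $T^n$ are homotopic to the identity.
By \cite[Corollary 2.22]{Rob}, $\cE[T^{-1}]$ is then the category of $T$-spectra in $\cE$.
The formula follows since $T$ is compact and $\cE$ is compactly generated.

(2) This is the usual deduction from the projective bundle formula; compare \cite[Lemma 3.3.5]{AI}.
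By \cite[Proposition 2.2]{AHI}, a Nisnevich sheaf of spectra satisfies excision for all smooth blowups if it does for the zero sections of the schemes $\A^n \times X$.
By Zariski descent and monoidality, it thus suffices to treat the blowup $b: \tilde P \to \P^n$ of the origin $o$.
Let $\pi: \tilde P \to \P^{n-1}$ be the projection and $P_0$ the exceptional divisor, which is a section of $\pi$.
Put $\eta = c_1(b^*\cO(1))$ and $\xi = c_1(\pi^*\cO(1))$.
The class $\xi - \eta$ vanishes away from $P_0$, and $\eta$ vanishes on $b^{-1}(\A^n)$.
Hence $\xi\eta = \eta^2$.
The map $h(\tilde P) \to h(\P^{n-1}) \otimes (\1 \oplus T)$ given by $\pi$ and $(1,\eta)$ is an equivalence, as one checks locally on $\P^{n-1}$.
By Proposition \ref{prop:pbf}, the classes $\xi^{i-1}\eta = \eta^i$ for $1 \le i \le n$ therefore identify $h(\tilde P)/h(P_0)$ with $\bigoplus_{i=1}^n T^i$.
The corresponding classes on $\P^n$ do the same for $h(\P^n)/h(o)$, which proves (2).

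(3) This holds whenever (2) does, by \cite[Proposition 2.7]{AHI}.
\end{proof}

\subsection{The case of a local base} \label{sub:local}
We say that $F \in \cD(S)$ is \emph{supported on closed points} if its stalks over the non-closed points of $S$ vanish.
This is no condition if $\dim S = 0$.

From here to the end of \S\ref{sec:cancel}, $S$ is local with closed point $s$.
We write $X_s$ for the closed fiber of $X$.
The sheaves supported at $s$ are the sheaves for the \emph{$s$-topology}, whose covers are the \'etale families inducing Nisnevich covers of the closed fiber.
On the category of \'etale $X$-schemes, $s$-sheaves are the same as Nisnevich sheaves on $X_s$.

Put $U = S \setminus s$ and $\1_s = \1/h(U)$.
The map $h(U) \otimes F \to F$ is an equivalence on stalks over $U$, and its source has zero stalks over $s$.
Indeed this is clear for $F = h(Y)$, and follows in general by colimits.
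Hence $\1_s \otimes F$ is the $s$-sheafification of $F$, and the objects supported at $s$ form a tensor ideal.
This ideal is stable under $L$ and $\Omega_T$, by Lemma \ref{lem:basechange}.

The following argument is that of \cite{CHK}.

\begin{lemma} \label{lem:gersten}
Let $F \in \cE$ be supported at $s$.
If $F(\cO_{X,\eta}) = 0$ for all $X \in \Sm_S$ and all generic points $\eta$ of $X_s$, then $F = 0$.
\end{lemma}
\begin{proof}
Let $a \in \pi_iF(X)$.
It suffices to show that $a$ vanishes near each closed point $x \in X_s$.
By assumption, $a$ lifts to a class with support in a nowhere dense closed subset $Z \subset X_s$, and we may assume $x \in Z$.
We use Gabber's presentation lemma (\cite[Theorem 3.1.1]{CHK}, and \cite[Theorem 1.1]{HK} for finite fields).
After shrinking $X$ around $x$, it gives an open $V \subset \A^{d-1}_S$ and an \'etale map $\phi: X_s \to \A^1 \times V_s$ such that $\phi$ embeds $Z$ as a closed subscheme finite over $V_s$, and $\phi^{-1}\phi(Z) = Z$.
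After removing from $X$ a closed subset disjoint from $Z$ and shrinking $V$, we can lift $\phi$ to an \'etale map $X \to \A^1 \times V$.
By excision, $a$ is pulled back from a class on $\P^1 \times V$ with support in $Z$.
That class vanishes at $\infty$, so it factors through $c \otimes h(V)$.
But $c = c_1(\cO(1))$ vanishes on $\A^1$, so $a = 0$.
\end{proof}

Let $P = (\P^1)^n$, and let $\partial P$ be the divisor where some coordinate is $0$ or $\infty$.
Then
\begin{equation} \label{eq:cube} I^n \simeq h(P,\partial P)[-n], \end{equation}
and $\epsilon^n$ is the iterated boundary map to the vertex $(0,\dots,0)$.

\begin{lemma} \label{lem:unit}
The group $[\1,\1_s]$ is generated by the canonical map $\iota$, and $T \otimes \iota$ has infinite order in $[T,T \otimes \1_s]$.
\end{lemma}
\begin{proof}
Let $\Z_s(X) = R\Gamma_\Nis(X_s,\Z) = H^0(X_s,\Z)$.
The degree is a map of sheaves of spectra $\1_s \to \Z_s$ with connective fiber $K$.
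By Lemma \ref{lem:degenerate}(1), a finite free $X$-scheme of degree $d$ has class $d$ in $[h(X),\1]$.
So $K \to L\1_s$ vanishes on zeroth homotopy sheaves, and factors through the $1$-connective cover $K'$ of $L\1_s$.
A face of $P$ of codimension $j$ has closed fiber of Nisnevich cohomological dimension at most $n-j$.
Hence $\pi_{-n}K'(P,\partial P) = 0$.

Let $\psi \in [\1,\1_s]$.
By Lemma \ref{lem:fractions} and \eqref{eq:cube}, some $\psi\epsilon^n$ lifts to $\tilde\psi \in \pi_{-n}\1_s(P,\partial P)$.
Since $\Z_s(X \times \P^1) = \Z_s(X)$, the group $\pi_{-n}\Z_s(P,\partial P)$ is generated by the degree of $\iota\epsilon^n$.
So for some integer $m$ the class $\tilde\psi - m\iota\epsilon^n$ lifts to $K$, and therefore vanishes in $\cE$.
As $\epsilon$ has a section in $\cE$, we get $\psi = m\iota$.

For the second claim, take $F(X) = R\Gamma_\Nis(X_s,\Gm)[1]$ with the norms as transfers.
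This object lies in $\cE$ and is supported at $s$.
So $T \otimes \iota$ induces an isomorphism $[T \otimes \1_s,F] \cong [T,F] = \Pic(\P^1_s) = \Z$.
\end{proof}

\section{Cancellation for finite flat correspondences} \label{sec:cancel}
Fix $F \in \cE$ supported at $s$.
Put $Q = \Gm \times \P^1$, with coordinates $(t,z)$.

\subsection{Correspondences with supports}
Let $B \in \Sm_S$ and let $\Sigma \subset (B \times Q)_s$ be a subset.
Consider $W \in \Sm_S$ with a map to $B \times \P^1$, whose second component we call $t$.
For $Y \in \Sm_S$, let
\[ \Cor_\Sigma(W,Y) \subset \Cor(W,\P^1 \times Y) \]
consist of the spans $W \leftarrow Z \xrightarrow{(z,q)} \P^1 \times Y$ such that $t$ maps $Z$ into $\Gm$, and the resulting map $Z \to B \times Q$ sends $Z_s$ into $\Sigma$.
Let $G_\Sigma(Y)$ be the $s$-sheafification of $\Cor_\Sigma(-,Y)^\gp$.

Composition with a correspondence out of $Y$ replaces $Z$ by a finite flat $Z$-scheme.
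So $G_\Sigma$ is an additive functor on $\Cor^\flf(S)$.
Such functors, and natural transformations between them, extend uniquely to cocontinuous functors on $\cP(S)$.
In particular $G_\Sigma(F)$ is defined.
For $R \in \Sm_S$, the extension of $Y \mapsto \1_s \otimes h(R \times Y)$ takes $F$ to $h(R) \otimes F$.
Thus there is a \emph{forgetful map}
\[ G_\Sigma(F)(W) \to (h(\P^1) \otimes F)(W). \]
All operations on spans below are base changes of $Z$, or record or forget a map out of $Z$.
They commute canonically with composition in $Y$.
We therefore describe them for $Y$ and then apply them to $F$.

\subsection{Intersections}
Let $B' \in \Sm_S$, and let $N \subset (B' \times \P^1)_s$ be closed and finite over $B'_s$.
Consider pairs $(X,W)$, where $X \in \Sm_S$ maps to $B'$ and $W$ is \'etale over $X \times \P^1$.
Let $j_N(Y)(X,W)$ be the groupoid of finite $W$-schemes $Z'$ with a map to $Y$, such that $Z'_s$ lies over $N$ and $Z' \to X$ is flat at the points of $Z'_s$.
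Group complete this, and sheafify in the variable $W$ for the $s$-topology.
Base change in $X$ preserves covers, so the result is still a presheaf on pairs.
Denote its value on $(X,X \times \P^1)$ by $J_N(Y)(X)$.
This is an $s$-sheaf in $X$.

Let $j^0_N(Y)(X) \subset j_N(Y)(X,X \times \P^1)$ consist of those $Z'$ which are finite flat over $X$.

\begin{lemma} \label{lem:push}
The map $j^0_N(Y)^\gp \to J_N(Y)$ is an $s$-sheafification.
Hence forgetting the map to $\P^1$ induces a map $J_N(Y) \to \1_s \otimes h(Y)$.
\end{lemma}
\begin{proof}
By continuity, it suffices to compare the values on a henselian local $X$ whose closed point $x$ lies over $s$.
The sheaf on $(X \times \P^1)_s$ defined by $j_N(Y)^\gp$ is supported on $N_X$.
This is finite over $X_s$, hence a disjoint union of henselian local schemes.
So $J_N(Y)(X)$ is the product of the stalks at the closed points $\nu$ of $N_X$.

Before group completion, the stalk at $\nu$ is the groupoid of finite $\cO^h_{X \times \P^1,\nu}$-schemes $Z'$ with a map to $Y$, which are flat over $X$ and have $Z'_s$ lying over $N$.
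Such a $Z'$ is a disjoint union of henselizations of finite type $X$-schemes at isolated points of the fiber over $x$.
It is therefore finite over $X$ \cite[Tag 04GG]{Stacks}.
Conversely, an $X$-map from a finite $X$-scheme to $X \times \P^1$ which sends all closed points to $\nu$ factors uniquely through this henselization.
So the product of these groupoids is $j^0_N(Y)(X)$.
Group completion commutes with finite products and filtered colimits, and the lemma follows.
\end{proof}

\begin{definition}
Let $V \in \Sm_S$.
A \emph{test scheme} over $V$ for $\Sigma$ is a finite $V \times Q$-scheme $H$ such that:
\begin{enumerate}
\item[(a)] locally on $V \times Q$, the module $\cO_H$ is the cokernel of a square matrix;
\item[(b)] there is a closed subset $N \subset (B \times V \times \P^1)_s$, finite over $(B \times V)_s$, which contains the image of every point of $(B \times H)_s$ lying over $\Sigma$.
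Here the map to $\P^1$ is $t$.
\end{enumerate}
\end{definition}

Test schemes are stable under base change in $V$.
If $\cO_H$ is locally an iterated extension of the structure sheaves of finitely many test schemes, then $H$ is a test scheme, by the horseshoe lemma.

\begin{lemma} \label{lem:intersect}
Let $H$ be a test scheme over $V$, and $f: H \to R$ a morphism with $R \in \Sm_S$.
There is a map
\[ G_\Sigma(F)(X \times \P^1) \to (h(R) \otimes F)(X \times V), \qquad \alpha \mapsto \alpha \cdot (H,f), \]
natural in the smooth $S$-scheme $X$ over $B$.
It has the following properties, up to homotopies natural in $X$.
\begin{enumerate}
\item[(1)] It is additive for disjoint unions in $H$, and compatible with base change in $V$ and with maps $R \to R'$.
\item[(2)] If $f$ is the projection to $V$, then $\alpha \cdot (H,f)$ is the composite
\[ h(X \times V) \xrightarrow{\Delta_V} h(V) \otimes h(X \times V) \xrightarrow{\id \otimes \alpha \cdot (H,\,H \to S)} h(V) \otimes F. \]
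\item[(3)] If $V = \P^1$ with coordinate $w$, $H = \{w = t\}$ and $f = z$, then it is the forgetful map.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $X' = X \times V$.
Let $W$ be \'etale over $X' \times \P^1$ and let $Z \in \Cor_\Sigma(W,Y)$.
The scheme $Z' = Z \times_{V \times Q} H$ is finite over $W$, maps to $R \times Y$, and has closed fiber over $N$.
We check that it is flat over $X'$ along $Z'_s$.
The scheme $Z$ is flat over $X'$.
For $x \in X'_s$, the fiber $Z_x$ is Cohen--Macaulay of pure dimension one and quasi-finite over $\P^1_x$.
Locally on $Z$, the module $\cO_{Z'}$ is the cokernel of a square matrix.
By (b), its determinant has only finitely many zeros on $Z_x$, so it is a nonzerodivisor there.
The matrix is thus injective on $Z_x$, and its cokernel is flat over $X'$ along $Z_x$ \cite[Tag 00ME]{Stacks}.

So $Z \mapsto Z'$ is a map $\Cor_\Sigma(W,Y) \to j_N(R \times Y)(X',W)$ of presheaves of commutative monoids on pairs.
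After group completion and sheafification, Lemma \ref{lem:push} gives
\[ G_\Sigma(Y)(X \times \P^1) \to G_\Sigma(Y)(X' \times \P^1) \to J_N(R \times Y)(X') \to (\1_s \otimes h(R \times Y))(X'). \]
This does not change if $N$ is enlarged.
Extending from $Y$ to $F$ gives the required map.

Properties (1) and (2) already hold for the groupoids.
In (2), both sides are obtained from $Z' \to Y$ by recording the additional map $Z' \to X' \to V$.

For (3), let $\sigma: X' \to X' \times \P^1$ be the section $t = w$, and take for $N$ the closed fiber of the diagonal.
Then $Z' = Z|_{\sigma^{-1}W}$.
So our map is restriction to $\sigma^{-1}W$, followed by
\[ \Cor(\sigma^{-1}W,\P^1 \times Y) \to j_N(\P^1 \times Y)(X',W). \]
Direct image along the closed immersion $\sigma$ commutes with sheafification, as one sees on stalks.
It remains to observe that the composite $\Cor(X',\P^1 \times Y) \to j^0_N(\P^1 \times Y)(X') \to \Cor(X',\P^1 \times Y)$ is the identity.
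\end{proof}

\subsection{Classes supported on curves}
Call $\Sigma$ \emph{admissible} if it is contained in a relative effective Cartier divisor of $B_s \times \P^1 \times \P^1$ over $B_s$.

\begin{proposition} \label{prop:admissible}
Let $\Sigma$ be admissible, let $\partial B$ be a relative strict normal crossings divisor on $B$, and put $A = h(B,\partial B)[-n]$.
Let
\[ \alpha \in \pi_{-n} G_\Sigma(F)(B \times \P^1, \partial B \times \P^1), \]
and let $\bar\alpha: h(\P^1) \otimes A \to h(\P^1) \otimes F$ be its image under the forgetful map.
Then there is $\rho: A \to F$ such that $(c \otimes F) \circ \bar\alpha = c \otimes \rho$ in $\cE$.
\end{proposition}
\begin{proof}
\emph{Step 1: a pencil of test schemes.}
Let $C \supset \Sigma$ be a relative divisor.
Choose $m \ge 3$ larger than the degree in $t$ of the equations of all its fibers.
Introduce a new coordinate $y$ on the $\P^1$-bundle $Q \to \Gm$ by
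\[ z = g(y) := t^m + \frac{1}{t^m + y^{-1}}, \qquad g = \begin{pmatrix} t^{2m}+1 & t^m \\ t^m & 1 \end{pmatrix} \in \mathrm{SL}_2(\Z[t]). \]
Suppose that $\zeta: \P^1 \to \P^1$ has degree at most $2$ over some field; we allow the constants, including $\infty$.
Then $g(\zeta(t))$ has a pole of order $m$ at $t = \infty$.
Its graph is thus an irreducible curve whose equation has degree at least $m$ in $t$.
So it meets each geometric fiber of $C$ in a finite set.

Let $(a:b)$ and $w$ be coordinates on two further copies of $\P^1$, and consider
\begin{align*}
\Phi &= a\,(w_1 - tw_0)\,y_0 + b\,(w_0y_1 - t^2w_1y_0) \\
 &= bw_0\,y_1 + (aw_1 - aw_0t - bw_1t^2)\,y_0.
\end{align*}
The four products $bw_0, aw_1, aw_0, bw_1$ never vanish simultaneously.
Write $\Phi$ in terms of $z$ and homogenize in $t$.
This gives a divisor $\bar H$ in $(\P^1)^2 \times \P^1 \times \P^1$.
Each of its geometric fibers over $(\P^1)^2$ is the union of a graph $z = g(\zeta(t))$ as above and finitely many lines $t = \text{const}$.
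The image of $C \cap \bar H_s$ in $(B \times (\P^1)^2 \times \P^1)_s$ is therefore closed and has finite fibers over $(B \times (\P^1)^2)_s$.
Hence $H = \{\Phi = 0\} \subset (\P^1)^2 \times Q$ is a test scheme.

Its fibers at $b=0$ and $a=0$ are the following divisors in $\P^1 \times Q$:
\[ D = D' + D'', \text{ where } D' = \{w = t\} \text{ and } D'' = \{y = \infty\}; \qquad \Gamma = \{y = t^2w\}. \]
All four are test schemes over the $w$-line.

\emph{Step 2: comparing $D'$ and $\Gamma$.}
For a test scheme $H'$ over the $w$-line, put
\[ \langle H' \rangle = (c \otimes F) \circ (\alpha \cdot (H',z)) \in [h(\P^1) \otimes A, T \otimes F]. \]
By Lemma \ref{lem:intersect}(3), $\langle D' \rangle = (c \otimes F) \circ \bar\alpha$.
By Lemma \ref{lem:intersect}(1) and the vanishing of $e$, the fibers at $0$ and $\infty$ of a $\P^1$-family of test schemes have the same class.
Thus $\langle D \rangle = \langle \Gamma \rangle$.

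Pull back the degenerations of Lemma \ref{lem:degenerate}(2) along $(\cO(1),x_0): \P^1 \to \Theta_1$.
This gives $\P^1$-families of test schemes, so
\[ \langle D \rangle = \langle D' \rangle + \langle D''[\cJ] \rangle - \langle D'' \rangle. \]
On $D''$ and $D''[\cJ]$ the map $z = t^m + t^{-m}$ factors through $\A^1$, where $c$ vanishes.
The last two terms are thus zero, and $\langle D' \rangle = \langle \Gamma \rangle$.

\emph{Step 3: computing $\langle\Gamma\rangle$.}
The scheme $\Gamma \cong \P^1 \times \Gm$ is smooth.
On it, $z$ and $w$ differ by an element of $\mathrm{GL}_2(\Z[t^{\pm 1}])$, so $z^*\cO(1) \cong w^*\cO(1)$.
Hence $c \circ z = c \circ w$ in $[h(\Gamma),T]$.
Put $\gamma = \alpha \cdot (\Gamma, \Gamma \to S): h(\P^1) \otimes A \to F$.
By Lemma \ref{lem:intersect}(1) for $R = \Gamma$, followed by (2), we get
\[ \langle \Gamma \rangle = (c \otimes F) \circ (\alpha \cdot (\Gamma,w)) = (c \otimes \gamma) \circ (\Delta_{\P^1} \otimes A). \]
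The map $(c \otimes \id) \circ \Delta: h(\P^1) \to T \otimes h(\P^1) \simeq T \oplus T^2$ has components $c$ and $c^2$.
We have $c^2 = 0$ in $\cE$, since $c$ vanishes on both standard charts.
So this map is $c \otimes \infty$.
It follows that $\langle \Gamma \rangle = c \otimes \rho$, where $\rho$ is the restriction of $\gamma$ to $w = \infty$.
\end{proof}

\subsection{General classes}
\begin{theorem} \label{thm:local}
Let $S$ be local and let $F \in \cE(S)$ be supported at the closed point.
Then
\[ T \otimes -: [\1,F] \to [T,T \otimes F] \]
is bijective.
\end{theorem}
\begin{proof}
\emph{Surjectivity.}
Let $\phi \in [T,T \otimes F]$.
Put
\[ T' = h(\P^1)/h(\P^1 \setminus 1) \simeq h(\Gm)/h(\Gm \setminus 1). \]
In $\cE$, the map $c$ vanishes on $\P^1 \setminus 1$, so it factors as $h(\P^1) \to T' \xrightarrow{r} T$.
Since $c$ is split, we can choose $\beta \in [T', h(\P^1) \otimes F]$ with $(c \otimes F)\beta = \phi r$.
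By Lemma \ref{lem:fractions}, some $\beta \otimes \epsilon^n$ is induced by a map
\[ \tilde\beta: T' \otimes I^n \to h(\P^1) \otimes F \]
in $\cD$.
For a presheaf $G$ on smooth $S$-schemes over $P \times \P^1$, where $P = (\P^1)^n$, write
\[ G\{P\} = \mathrm{fib}\big( G(P \times \Gm, \partial P \times \Gm) \to G(P \times (\Gm \setminus 1), \partial P \times (\Gm \setminus 1)) \big). \]
By \eqref{eq:cube}, $\tilde\beta$ is an element of $\pi_{-n}(h(\P^1) \otimes F)\{P\}$.

Let $\Sigma$ run through the filtered poset of constructible subsets of $(P \times Q)_s$ with finite fibers over $(P \times \Gm)_s$.
Suppose that $W$ is \'etale over the product of a face of $P$ with $\Gm$.
Then every $Z \in \Cor(W,\P^1 \times Y)$ lies in some $\Cor_\Sigma(W,Y)$: take for $\Sigma$ the image of $Z_s$.
Group completion and sheafification preserve filtered colimits, and colimits of sheaves of spectra are computed sectionwise.
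Extending from $Y$ to $F$, we find that for such $W$
\[ \colim_\Sigma G_\Sigma(F)(W) \simeq (h(\P^1) \otimes F)(W). \]
Now $G\{P\}$ is a finite limit of values on such $W$.
So $\tilde\beta$ lifts to $\pi_{-n}G_\Sigma(F)\{P\}$ for some $\Sigma$.

Apply Proposition \ref{prop:moving} to $\Sigma$, over the residue field of $S$.
It provides an automorphism $\theta(x,t) = (t^ax,t)$ of $P \times \Gm$ and a toric modification $B \to P$, both defined over $\Z$, such that the preimage $\Sigma' \subset (B \times Q)_s$ of $\theta^{-1}\Sigma$ is admissible.

The automorphism $\theta$ lies over $\Gm$ and preserves all faces, so it acts on $T' \otimes I^n$.
It is the identity over the vertices of $P$, so $(T' \otimes \epsilon^n) \circ \theta = T' \otimes \epsilon^n$.
Hence $\tilde\beta \circ \theta$ also induces $\beta \otimes \epsilon^n$.
By transport of structure, it lifts to $\pi_{-n}G_{\theta^{-1}\Sigma}(F)\{P\}$.
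By excision, this lift is a relative class on $P \times \P^1$ with support in $t=1$.
Forget that support and pull back to $B$.
We obtain
\[ \alpha \in \pi_{-n}G_{\Sigma'}(F)(B \times \P^1, \partial B \times \P^1). \]
Put $A = h(B,\partial B)[-n]$, and let $\epsilon'$ be the composite $A \to I^n \to \1$.
By construction, $(c \otimes F) \circ \bar\alpha = \phi c \otimes \epsilon'$ in $\cE$.
Proposition \ref{prop:admissible} now gives $\rho: A \to F$ with
\[ \phi c \otimes \epsilon' = c \otimes \rho. \]
By Corollary \ref{cor:blowups}(3) and Proposition \ref{prop:orientation}, $\epsilon'$ has a section $\sigma$ in $\cE$.
Precomposing with $\sigma$ and with a section of $c$ yields $\phi = T \otimes \rho\sigma$.

\emph{Injectivity.}
Let $v \in [\1,F]$ with $T \otimes v = 0$.
Write $v = v'\iota$ with $v': L\1_s \to F$, and let $p: F' \to L\1_s$ be the fiber of $v'$.
Then $F' \in \cE$ is supported at $s$, and $T \otimes \iota$ lifts along $T \otimes p$ in $\cE$.
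By surjectivity for $F'$, the lift has the form $T \otimes \psi$.
By Lemma \ref{lem:unit}, $p\psi = m\iota$ for some integer $m$, and the equation $T \otimes p\psi = T \otimes \iota$ forces $m=1$.
Thus $v = v'p\psi = 0$.
\end{proof}

\section{Applications} \label{sec:applications}
\begin{theorem} \label{thm:main}
Let $S$ be a noetherian scheme of finite dimension, and let $F \in \cD(S)$ be supported on closed points.
Then the canonical maps
\[ LF \to \Omega_T L(T \otimes F) \to \Omega^\infty\Sigma^\infty F \]
are equivalences.
Hence $F \to \Omega^\infty\Sigma^\infty F$ is an equivalence if and only if $F$ is $\P^1$-homotopy invariant.
In particular, if $S$ is the spectrum of a field or of an Artinian ring, then
\[ \cE(S) \to \MS^\flf(S) \]
is fully faithful.
\end{theorem}
\begin{proof}
The support condition says that $F$ vanishes over $\Spec(\cO_{S,y})$ for every non-closed point $y$.
By Lemma \ref{lem:basechange}, it is inherited by all the objects $L(T^n \otimes F)$.
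By Corollary \ref{cor:blowups}(1), it thus suffices to show that the cofiber $K$ of $F \to \Omega_T L(T \otimes F)$ vanishes when $F \in \cE(S)$.
We have $K \in \cE(S)$, and its formation commutes with the base changes of Lemma \ref{lem:basechange}.
So we may assume that $S$ is local and that $F$, hence also $K$, is supported at the closed point $s$.

By Lemma \ref{lem:gersten}, it is enough to prove that $K(S') = 0$ for $S' = \Spec(\cO_{X,\eta})$, where $X$ is smooth and $\eta$ is a generic point of $X_s$.
The only point of $S'$ over $s$ is its closed point, so $F_{S'}$ is supported there.
Theorem \ref{thm:local}, applied over $S'$ to all shifts of $F_{S'}$, gives $K(S') = 0$.
\end{proof}

By Corollary \ref{cor:blowups}(2) and Proposition \ref{prop:necessary}, $h$ induces a symmetric monoidal left adjoint $\MS_S \to \MS^\flf(S)$, where $\MS_S$ is the category of motivic spectra of \cite{AHI}.
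Its right adjoint commutes with $\Omega^\infty$.
So every $\P^1$-homotopy invariant $F$ as in the theorem is canonically the infinite $\P^1$-loop object of a motivic spectrum.

\begin{corollary} \label{cor:conservative}
For every noetherian scheme $S$ of finite dimension, $\cE(S) \to \MS^\flf(S)$ is conservative.
\end{corollary}
\begin{proof}
Let $0 \ne F \in \cE(S)$.
Among the points of $S$ over which $F$ has a nonzero stalk, choose $y$ with $\dim \cO_{S,y}$ minimal.
The base change $F'$ of $F$ to $\cO_{S,y}$ is nonzero and supported at the closed point.
By Corollary \ref{cor:blowups}(1) and Lemma \ref{lem:basechange}, the base change of $\Omega^\infty\Sigma^\infty F$ is $\Omega^\infty\Sigma^\infty F'$.
This is $F'$ by Theorem \ref{thm:main}, so $\Sigma^\infty F \ne 0$.
\end{proof}

Finally we explain how the $\A^1$-invariant theorem follows.
As in \cite{Bac}, let $\SH^{S^1\flf}(k) \subset \cD(k)$ be the category of $\A^1$-invariant objects, $\SH^\flf(k)$ its $T$-stabilization, and $\Spc^\flf(k)^\gp$ the category of grouplike motivic spaces with finite flat transfers.

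\begin{corollary} \label{cor:A1}
For any field $k$, the functor $\SH^{S^1\flf}(k) \to \SH^\flf(k)$ is fully faithful.
For $k$ perfect it follows that $\Spc^\flf(k)^\gp \to \SH^\flf(k)$ is fully faithful, which is \cite[Theorem 4.1]{Bac}.
\end{corollary}
\begin{proof}
Let $L_\mot$ be the reflection of $\cD(k)$ onto $\SH^{S^1\flf}(k)$.
The points $0$ and $\infty$ are joined by a chain of two affine lines, so $\SH^{S^1\flf}(k) \subset \cE(k)$ and $L_\mot L \simeq L_\mot$.
The kernel of $L_\mot$ is generated by the objects $h(X \times \A^1)/h(X)$, whose identity maps are $\A^1$-homotopic to zero.
The functor $\Omega_T$ preserves this property, colimits, and $\A^1$-invariant objects.
So it commutes with $L_\mot$.
For $\A^1$-invariant $F$, Theorem \ref{thm:main} gives
\[ \Omega_T L_\mot(T \otimes F) \simeq L_\mot\Omega_T L(T \otimes F) \simeq F. \]
The first claim follows as in Corollary \ref{cor:blowups}(1).
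For $k$ perfect, $\id \to \Omega\Sigma$ is an equivalence on $\Spc^\flf(k)^\gp$ by \cite[Lemma 2.10]{Bac}, which does not use cancellation for finite flat correspondences.
So $\Spc^\flf(k)^\gp \to \SH^{S^1\flf}(k)$ is fully faithful as well.
\end{proof}

\appendix
\section{A toric moving lemma} \label{app:toric}
View $P = (\P^1)^n$ as a toric variety with coordinates $x = (x_1,\dots,x_n)$.
A \emph{toric modification} $B \to P$ is a composite of blowups, each centered in the intersection of two components of the toric boundary.
Such modifications are defined over $\Z$.
The first lemma is well known; compare \cite{Gow}.

\begin{lemma} \label{lem:principal}
Given finitely many nonempty finite sets $M \subset \Z^n$, there is a toric modification on which all the rational maps $[x^\mu]_{\mu \in M}: P \dashrightarrow \P^{|M|-1}$ are morphisms.
\end{lemma}
\begin{proof}
It suffices to arrange that on each toric chart, of any two of the monomials one divides the other.
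In terms of fans, we want each of finitely many integral linear forms $\ell$ to be nonnegative or nonpositive on every cone.
This condition persists under subdivision, so we may treat a single $\ell$.

Call a two-dimensional cone with generators $v,w$ \emph{bad} if $\ell(v) > 0 > \ell(w)$, and call $\ell(v) - \ell(w)$ its width.
Subdivide a bad cone of maximal width at $v+w$; this is a blowup of the permitted kind.
A new two-dimensional cone has generators $v+w$ and $v'$, where $v,w,v'$ lay in a common cone.
If it is bad and $\ell(v') < 0$, its width is smaller than that of the old bad cone spanned by $v,v'$.
If it is bad and $\ell(v') > 0$, its width is smaller than that of the old bad cone spanned by $v',w$.
So either the maximal width drops, or the number of cones attaining it does.
After finitely many steps no bad cone remains.
\end{proof}

For $a \in \Z^n$ write $t^ax = (t^{a_1}x_1,\dots,t^{a_n}x_n)$.

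\begin{proposition} \label{prop:moving}
Work over a field $k$.
Let $\Sigma \subset P \times \Gm \times \P^1$ be a constructible subset with finite fibers over $P \times \Gm$.
Then there are $a \in \Z^n$ and a toric modification $b: B \to P$ such that the preimage of $\Sigma$ under
\[ B \times \Gm \times \P^1 \to P \times \Gm \times \P^1, \qquad (x',t,z) \mapsto (t^ab(x'),t,z), \]
is contained in a relative effective Cartier divisor of $B \times \P^1 \times \P^1$ over $B$.
\end{proposition}
\begin{proof}
Let $O \subset P$ be a torus orbit, with coordinates $x_i$ for $i$ in some subset $J \subset \{1,\dots,n\}$.
The part of $\Sigma$ over $O$ is constructible with finite fibers, so it is not dense in $O \times \Gm \times \P^1$.
It therefore lies in the zero set of some
\[ f_O = \sum_{\mu \in M_O} x^\mu f_{O,\mu}(t,z_0,z_1). \]
Here $M_O \subset \Z^J \subset \Z^n$ is finite and nonempty, and the $f_{O,\mu} \in k[t,z_0,z_1]$ are nonzero and homogeneous in $(z_0,z_1)$ of a degree depending only on $O$.

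There are finitely many orbits.
Choose $d$ larger than the degree in $t$ of all the $f_{O,\mu}$.
Then choose $a \in d\Z^n$ such that $\mu \mapsto a \cdot \mu$ is injective on every $M_O$.
We have
\[ f_O(t^ax,t,z) = \sum_{\mu \in M_O} x^\mu\, t^{a \cdot \mu} f_{O,\mu}(t,z). \]
For fixed $O$, the Laurent polynomials $t^{a \cdot \mu} f_{O,\mu}$ involve pairwise disjoint sets of powers of $t$, so they are linearly independent over $k$.
After multiplication by a common power of $t$, they become linearly independent sections of a line bundle on $\P^1 \times \P^1$.
The linear system which they span is a relative effective Cartier divisor over $\P^{|M_O|-1}$.

By Lemma \ref{lem:principal}, choose $B$ such that all the maps $[x^\mu]_{\mu \in M_O}: B \to \P^{|M_O|-1}$ are morphisms.
Let $C_O \subset B \times \P^1 \times \P^1$ be the pullback of the linear system.
The monomials $x^\mu$, $\mu \in M_O$, are units near $O$.
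So on $b^{-1}(O) \times \Gm \times \P^1$, the divisor $C_O$ is the zero set of $f_O(t^ab(x'),t,z)$.
Translation by $t^a$ preserves each orbit.
Hence $\sum_O C_O$ contains the preimage of $\Sigma$.
\end{proof}

\end{document}
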